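\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Sc}{\mathrm s}
\newcommand{\ts}{\tilde{\mathrm s}}
\newcommand{\csm}{c^{sm}}
\newcommand{\ssm}{s^{sm}}
\newcommand{\TI}{T^{IC}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A two-step sign rule for equidimensional singularities}
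\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Segre-Schwartz-MacPherson (SSM) classes deform the Thom polynomial of a singularity to a power series. Feh\'er and Rim\'anyi proposed that the signs of such series are governed by their expansion in the SSM classes $\ts_\lambda$ of Schubert cells. We prove a sign rule of this kind for all finite equidimensional singularities, in all degrees, with no restriction on codimension or moduli. First, we show that the jets $(\C^n,0)\to(\C^n,0)$ of a fixed multiplicity form an affine variety. Second, we attach to every singularity an intersection cohomology version of its SSM series, and prove that its $\ts_\lambda$-expansion, and hence its Schur expansion, has alternating signs. Third, we prove the same for the ordinary SSM series of all singularities of corank $r$ and multiplicity $2^r$, that is, for the generic singularities of every corank.
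\end{abstract}

\maketitle

\section{Introduction}

\subsection{Thom polynomials and their SSM deformation}

A finite germ $f:(\C^n,0)\to(\C^{n+l},0)$ is determined up to contact equivalence by its local algebra $Q_f$. For a sufficiently generic map $F:X\to Y$, the closure of the set of points with local algebra $Q$ has a fundamental class given by a universal polynomial in the classes
\[
1+c_1+c_2+\ldots=c(F^*TY)/c(TX).
\]
This is the Thom polynomial of $Q$. Pragacz and Weber \cite{PW} proved that it is always a non-negative combination of Schur functions.

Ohmoto \cite{O2} extended the Thom polynomial to a power series $T(Q)$, which computes the SSM class of the singularity locus, and with it the Euler characteristic. These series are hard to calculate. For $l=0$ the interpolation method of Rim\'anyi \cite{R} determines them up to degree 8, the range in which the classification of singularities is finite. We look for an analogue of the Pragacz-Weber theorem: a statement about signs that holds for every singularity and in every degree.

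\subsection{Two-step positivity}

Feh\'er and Rim\'anyi \cite{FR} introduced power series $\ts_\lambda=\Sc_\lambda+\ldots$, the stable SSM classes of Schubert cells, and suggested that signs should be understood in two steps. One first expands a class in the $\ts_\lambda$, and then expands each $\ts_\lambda$ in Schur functions.

They conjectured that the second expansion has alternating signs. This is now a theorem of Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS2}. For the first expansion they expected non-negative coefficients, and proved this for the loci $\Sigma^r$ of fixed corank. For singularities the expectation has to be modified. For example, the series of the cusp $A_2=\C[x]/(x^3)$, computed in \cite{R} for $l=0$, can be rewritten as
\begin{equation}\label{eq:A2}
T(A_2)=(2\ts_2+\ts_{11})-(6\ts_3+6\ts_{21})+(14\ts_4+26\ts_{31}+5\ts_{22}+5\ts_{211})-\ldots.
\end{equation}
The computations of \cite{R} thus point to {\em alternating} signs. We will explain this pattern by a geometric property of the equidimensional case $l=0$, which we assume from now on.

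\subsection{Multiplicity strata are affine}

The multiplicity of a germ is the dimension of its local algebra. Write $J_\mu$ for the set of $N$-jets $(\C^n,0)\to(\C^n,0)$ of multiplicity $\mu$, where $N\geq\mu$.

\begin{theorem}\label{thm:affine}
For all $n$ and $\mu$, the variety $J_\mu$ is affine.
\end{theorem}

For $\mu=1$ this says that the Jacobian determinant is a single equation. For large $\mu$ the variety $J_\mu$ is singular and contains continuous families of orbits. The proof uses no information about these orbits. It realizes the local algebra as a direct factor in a flat family of algebras, and uses the coefficients of the corresponding idempotent as coordinates.

\subsection{The sign rule}

The series $T(Q)$ is the SSM class of the indicator function of a contact orbit. Consider instead the closure of the orbit {\em inside $J_\mu$}, and weight each of its points by the Euler characteristic of the local intersection cohomology. The SSM class of this function is again a universal power series, which we call $\TI(Q)$. Its lowest term is the Thom polynomial. It differs from $T(Q)$ only by contributions of more degenerate algebras of the {\em same} dimension. For instance $\TI(A_2)=T(A_2)$ and $\TI(A_3)=T(A_3)+2T(I_{2,2})$.

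\begin{theorem}\label{thm:main}
Let $Q$ be the local algebra of any finite equidimensional germ, and let $\gamma$ be the codimension of its contact orbit. Write
\[
\TI(Q)=\sum_\lambda a_\lambda\,\ts_\lambda=\sum_\lambda b_\lambda\,\Sc_\lambda.
\]
Then $(-1)^{|\lambda|-\gamma}a_\lambda\geq0$ and $(-1)^{|\lambda|-\gamma}b_\lambda\geq0$ for all partitions $\lambda$.
\end{theorem}

We prove this also for families of singularities, see Theorem \ref{thm:families}. The link between affineness and signs is the generic vanishing theorem of Sch\"urmann, Simpson and Wang \cite{SSW}, who used it to determine the signs of the structure constants for SSM classes of Schubert cells. Our deduction follows theirs, with Theorem \ref{thm:affine} in the role played there by the affineness of open Richardson varieties.

For the ordinary series we obtain the following. The corank of $Q$ is its embedding dimension, and an algebra of corank $r$ has dimension at least $2^r$.

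\begin{theorem}\label{thm:ssm}
Let $Q$ be the local algebra of an equidimensional germ of corank $r$ and multiplicity $2^r$. Then the $\ts_\lambda$-expansion and the Schur expansion of $T(Q)$ have alternating signs in all degrees. The same holds for the SSM series of the union of all these orbits.
\end{theorem}

These singularities form an open dense subset of $\Sigma^r$, and they have moduli for $r\geq3$. By \cite[Theorem 9.1]{FR} all non-zero $\ts_\lambda$-coefficients of $\Sigma^r$ itself are equal to $1$. Removing a hypersurface from $\Sigma^r$ therefore turns a positive expansion into an alternating one.

\subsection{What remains open}

We do not prove the sign rule for the ordinary series $T(Q)$ of {\em every} equidimensional singularity. It would follow if every orbit in $J_\mu$ were affine, and we do not know whether this is true. Theorem \ref{thm:orbits} is our most general result in this direction. For $l>0$ the rule is false already for immersions, see Remark \ref{rem:l}.

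\subsection{Conventions}

Varieties are reduced, defined over $\C$, and not necessarily irreducible. Sheaves and cohomology have coefficients in $\C$. As in \cite{FR}, we put $\Sc_\lambda=\det(c_{\lambda_i+j-i})$. For a constructible function $\varphi$ and a subvariety $B$ we write
\[
\chi(B,\varphi)=\sum_k k\,\chi\big(B\cap\varphi^{-1}(k)\big).
\]

\section{SSM classes and the $\ts_\lambda$ functions}

\subsection{Properties of SSM classes}

Let $X$ be a smooth variety with an action of a linear algebraic group. An invariant constructible function $\varphi$ has a Chern-Schwartz-MacPherson class $\csm(\varphi)$ and an SSM class $\ssm(\varphi)=\csm(\varphi)/c(TX)$ in completed equivariant cohomology. Both are linear in $\varphi$. We use the following facts, see \cite{O1,O2} and \cite[Theorem 1.2]{Sch}.

\begin{enumerate}[(i)]
\item\label{i:lead} Let $\varphi$ be supported on a closed subset $Z$ of pure codimension $\gamma$, and equal to 1 on an open dense subset of $Z$. Then $\ssm(\varphi)$ is supported on $Z$, and it equals $[Z]$ plus terms of degree larger than $\gamma$.
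\item\label{i:pull} Let $h:X'\to X$ be an equivariant map of smooth varieties which is transversal to an invariant Whitney stratification adapted to $\varphi$. Then $\ssm(\varphi\circ h)=h^*\ssm(\varphi)$.
\item\label{i:int} Let $X$ be a Grassmannian, $B\subset X$ a locally closed subvariety, and $g$ a generic linear transformation. Then, in ordinary cohomology,
\[
\int_X\ssm(\varphi)\,\csm(B)=\chi(gB,\varphi).
\]
\end{enumerate}

\subsection{Coefficients as Euler characteristics}

Let $\Gr$ be the Grassmannian of $n$-dimensional quotients of an $m$-dimensional vector space, and let $\VV$ be the universal quotient bundle. Its Schubert cells are indexed by the partitions $\lambda$ with $\lambda_1\leq n$ and with at most $m-n$ parts. We say that these partitions {\em fit}. Denote the cell of codimension $|\lambda|$ by $\Omega_\lambda$, and the opposite cell, of dimension $|\lambda|$, by $\Omega^\lambda$.

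For $T\in\C[[c_1,c_2,\ldots]]$ let $T(\VV)\in H^*(\Gr)$ be the result of substituting $c_i(\VV)$ for $c_i$. By \cite[Theorems 8.5 and 11.1]{FR}, on every Grassmannian in which $\lambda$ fits we have
\begin{equation}\label{eq:ts}
\ts_\lambda(\VV)=\ssm(\Omega_\lambda).
\end{equation}
The reader may take this as the definition of $\ts_\lambda$. Property (\ref{i:lead}) shows that $\ts_\lambda$ is $\Sc_\lambda$ plus a combination of the $\Sc_\nu$ with $\nu\supsetneq\lambda$. Hence every power series has a unique $\ts_\lambda$-expansion, and $\ts_\lambda(\VV)=0$ if $\lambda$ does not fit.

\begin{lemma}\label{lem:coeff}
Let $T=\sum a_\lambda\ts_\lambda$, and suppose that $T(\VV)=\ssm(\varphi)$ for a constructible function $\varphi$ on $\Gr$. If $\lambda$ fits and $g$ is generic, then $a_\lambda=\chi(g\Omega^\lambda,\varphi)$.
\end{lemma}

\begin{proof}
We have $\int\ssm(\Omega_\nu)\,\csm(\Omega^\lambda)=\delta_{\lambda\nu}$ by the orthogonality theorem of \cite{AMSS1}, recalled in \cite[(1)]{SSW}. Multiply $T(\VV)$ by $\csm(\Omega^\lambda)$, integrate, and use (\ref{eq:ts}) and (\ref{i:int}).
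\end{proof}

\subsection{Two theorems on signs}

The first result is the former Conjecture 8.4 of \cite{FR}.

\begin{theorem}[\cite{AMSS2}]\label{thm:AMSS}
The coefficient of $\Sc_\nu$ in $\ts_\lambda$, multiplied by $(-1)^{|\nu|-|\lambda|}$, is non-negative.
\end{theorem}

For a constructible complex $P$ let $\chi_P(x)=\sum_i(-1)^i\dim\mathcal H^i(P)_x$.

\begin{theorem}[\cite{SSW}]\label{thm:SSW}
Let $A$ and $B$ be locally closed affine subvarieties of $\Gr$, with $B$ smooth and of pure dimension. Let $P$ be a perverse sheaf on $A$, and extend $\chi_P$ by zero to $\Gr$. Then for generic $g$ we have
\[
(-1)^{\codim B}\,\chi(gB,\chi_P)\geq0.
\]
\end{theorem}

\section{Multiplicity strata}

\subsection{Jets and their multiplicity}

Let $\OO=\C[[x_1,\ldots,x_n]]$, with maximal ideal $\mm$. Fix integers $1\leq\mu\leq N$, and put
\[
M=\mm/\mm^{N+1},\qquad J=J(n)=M^{\oplus n}.
\]
We regard a jet $f\in J$ as an $n$-tuple of polynomials of degree at most $N$ without constant terms. The function
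\[
\mu_N(f)=\dim\OO/\big((f_1,\ldots,f_n)+\mm^{N+1}\big)
\]
is upper semicontinuous. Thus $J_{\geq\mu}=\{\mu_N\geq\mu\}$ is closed in $J$, and $J_\mu=\{\mu_N=\mu\}$ is open in $J_{\geq\mu}$.

Let $F$ be any germ whose $N$-jet $f$ lies in $J_\mu$. Then $\mm^\mu\subset(F)+\mm^{N+1}$, and Nakayama's lemma gives $\mm^\mu\subset(F)$. So the ideal $(F)$ depends only on $f$, and $Q_f=\OO/(F)$ has dimension $\mu$.

The contact group $\KK$ is generated by the automorphisms of $\OO/\mm^{N+1}$ and the invertible $n\times n$ matrices over this ring. It is a connected linear algebraic group acting on $J$. By Mather's theorem \cite{Ma}, two jets in $J_\mu$ lie in the same orbit if and only if their local algebras are isomorphic.

\subsection{The variety of idempotents}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
For $f\in J$ consider the algebra
\[
A_f=\C[x_1,\ldots,x_n]/(f_1+x_1^{N+1},\ldots,f_n+x_n^{N+1}).
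\]
The leading terms $x_i^{N+1}$ are pairwise coprime and have coefficient 1. Hence these algebras are the fibers of a $\C[J]$-algebra which is free as a module, with basis the monomials $x_1^{k_1}\cdots x_n^{k_n}$, $0\leq k_i\leq N$. We use this basis to identify every $A_f$ with $\C^D$, where $D=(N+1)^n$.

Let $E\subset J_{\geq\mu}\times\C^D$ be the closed subscheme of pairs $(f,e)$ with $e^2=e$ in $A_f$. It is affine, because $J_{\geq\mu}$ is. It is defined by $D$ equations, whose Jacobian matrix with respect to the $D$ coordinates of $e$ is the matrix of multiplication by $2e-1$. This matrix is invertible on $E$, since $(2e-1)^2=1$. Therefore the projection $E\to J_{\geq\mu}$ is \'etale.

The algebra $A_f$ is the product of its local rings, and an idempotent is the unit element of the product of some of them. One of the local rings sits at the origin. Consider two regular functions on $E$: the value $e(0)$, and the trace $\Tr(e)$ of multiplication by $e$. The first is 1 or 0, according as the factor at the origin is selected or not. The second is the total dimension of the selected factors. Both take finitely many values, so they are locally constant. Thus
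\[
E_\mu=\{(f,e)\in E:\ e(0)=1,\ \Tr(e)=\mu\}
\]
is open and closed in $E$. In particular it is affine, and \'etale over $J_{\geq\mu}$.

For $f\in J_{\geq\mu}$ the factor of $A_f$ at the origin has dimension at least $\mu_N(f)\geq\mu$. We saw above that its dimension is exactly $\mu$ if $f\in J_\mu$. Hence the fiber of $E_\mu$ over $f$ is one point if $f\in J_\mu$, and it is empty otherwise. An injective \'etale morphism of complex varieties is an open immersion, so $E_\mu\cong J_\mu$.
\end{proof}

\begin{corollary}
Let $Y\subset J$ be a closed irreducible subvariety whose generic point has multiplicity $\mu\leq N$. Then the set of points of $Y$ of larger multiplicity is empty or has pure codimension one in $Y$.
\end{corollary}

\begin{proof}
It is the complement of the affine open dense subset $Y\cap J_\mu$.
\end{proof}

\begin{example}\label{ex:corank}
The corank does not behave in this way, even inside $J_\mu$. The germs $(x^2,\,y^2,\,z^2-sx-ty)$ have multiplicity 8 for all $(s,t)\in\C^2$. Their corank is 3 at $s=t=0$ and 2 elsewhere. So for $n=3$ the corank 2 part of $J_8$ contains $\C^2\setminus\{0\}$ as a closed subvariety, and it is not affine.
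\end{example}

\subsection{Passing to the Grassmannian}\label{sec:Gr}

A jet $f\in J$ is the same as a linear map $M^*\to\C^n$. Let $J^{\mathrm{surj}}$ be the set of surjective ones. The group $GL_n(\C)$ of the target acts freely on it, and we obtain a principal bundle
\[
\pi:J^{\mathrm{surj}}\to\Gr,
\]
where $\Gr$ is the Grassmannian of $n$-dimensional quotients of $M^*$. The associated vector bundle is $\VV$.

The components of a jet in $J_\mu$ are linearly independent, because an ideal of finite codimension in $\OO$ needs at least $n$ generators. Thus $J_\mu\subset J^{\mathrm{surj}}$. We write $\Gr_\mu=\pi(J_\mu)$, a locally closed subvariety of $\Gr$.

\begin{corollary}\label{cor:Gr}
The variety $\Gr_\mu$ is affine.
\end{corollary}

\begin{proof}
The map $\pi:J_\mu\to\Gr_\mu$ is a principal bundle for a reductive group. So it is an affine morphism, and every coherent sheaf $\mathcal F$ on $\Gr_\mu$ is a direct summand of $\pi_*\pi^*\mathcal F$. By Theorem \ref{thm:affine} the latter has no higher cohomology. Now apply Serre's criterion.
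\end{proof}

\section{Intersection cohomology Thom series}

\subsection{Stabilization}

Define the suspension
\[
\sigma:J(n)\to J(n+1),\qquad\sigma(f)=(f_1,\ldots,f_n,x_{n+1}).
\]
It preserves $\mu_N$ and the local algebra. The next lemma is standard.

\begin{lemma}\label{lem:susp}
The map $\sigma$ is transversal to every contact orbit. Equivalently, the map $\KK\times J(n)\to J(n+1)$, $(k,f)\mapsto k\,\sigma(f)$, is smooth.
\end{lemma}

\begin{proof}
The tangent space to the orbit of $\sigma(f)$ contains all tuples divisible by $x_{n+1}$, because $x_{n+1}$ is a component of $\sigma(f)$. It also contains $\mm\cdot\partial\sigma(f)/\partial x_{n+1}$, that is, all tuples whose first $n$ components are zero. Together with the image of $d\sigma$ these span $J(n+1)$.
\end{proof}

Let $\varphi$ be an integer valued function on the isomorphism classes of local algebras of dimension $\mu$. Put $\varphi_n(f)=\varphi(Q_f)$ for $f\in J(n)_\mu$, and $\varphi_n(f)=0$ for all other $f\in J(n)$. We call $\varphi$ constructible if every $\varphi_n$ is.

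The group $GL_n(\C)\times GL_n(\C)$ acts on $J(n)$ through the source and the target. Denote the Chern roots of the two factors by $\alpha_i$ and $\beta_i$. The following statement is Ohmoto's construction \cite{O2}; we recall the argument since we need it for functions other than indicator functions of orbits.

\begin{proposition}\label{prop:T}
For constructible $\varphi$ there is a unique series $T(\varphi)\in\C[[c_1,c_2,\ldots]]$ such that, for all $n$ and all $N\geq\mu$, the substitution
\[
1+c_1+c_2+\ldots=\prod_{i=1}^n\frac{1+\beta_i}{1+\alpha_i}
\]
maps $T(\varphi)$ to $\ssm(\varphi_n)$. Moreover, if $\bar\varphi_n$ is the function induced by $\varphi_n$ on the Grassmannian of Section \ref{sec:Gr}, then
\begin{equation}\label{eq:TV}
T(\varphi)(\VV)=\ssm(\bar\varphi_n).
\end{equation}
\end{proposition}

\begin{proof}
Truncation of jets is a smooth map, so by (\ref{i:pull}) the class $S_n=\ssm(\varphi_n)$ does not depend on $N$. Choose a $\KK$-invariant Whitney stratification adapted to $\varphi_{n+1}$. By Lemma \ref{lem:susp} the suspension is transversal to it, and (\ref{i:pull}) gives
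\[
S_{n+1}(\alpha_1,\ldots,\alpha_n,t;\beta_1,\ldots,\beta_n,t)=S_n(\alpha_1,\ldots,\alpha_n;\beta_1,\ldots,\beta_n).
\]
So each homogeneous component of $S_n$ is supersymmetric, hence a polynomial in the $c_i$ \cite{St}. This polynomial is unique once $n$ is at least its degree, and the identity above shows that it then works for all $n$.

For (\ref{eq:TV}), restrict the action to the target group, restrict the function to $J^{\mathrm{surj}}$, and apply (\ref{i:pull}) to the smooth map $\pi$.
\end{proof}

\subsection{The series $\TI$}

By a {\em family of codimension $\gamma$} we mean a non-empty set $\CC$ of isomorphism classes of local algebras of germs of multiplicity $\mu$, such that for every $n$ the set
\[
\eta_n(\CC)=\{f\in J(n)_\mu:\ Q_f\in\CC\}
\]
is either empty, or locally closed of pure codimension $\gamma$ in $J(n)$. By Mather's theorem and Lemma \ref{lem:susp}, a single algebra $Q$ is a family. We write $T(\CC)$ for the series of the indicator function of $\CC$. This is the ordinary SSM series.

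Let $Z_n$ be the closure of $\eta_n(\CC)$ in $J(n)_\mu$, and let $IC_{Z_n}$ be its intersection complex, normalized to be perverse. The function
\[
\iota_n=(-1)^{\dim Z_n}\chi_{IC_{Z_n}},
\]
extended by zero to $J(n)$, is equal to 1 at the smooth points of $Z_n$.

\begin{lemma}
For $f\in J(n)_\mu$ the number $\iota_n(f)$ depends only on $\CC$ and on the isomorphism class of $Q_f$.
\end{lemma}

\begin{proof}
Taking preimages under a smooth map commutes with taking closures, and pulls back intersection complexes to intersection complexes, up to a shift \cite{BBD}. Applied to truncation of jets, this shows independence of $N$. Under the smooth map of Lemma \ref{lem:susp} the preimage of $\eta_{n+1}(\CC)$ is $\KK\times\eta_n(\CC)$, and the preimage of $J(n+1)_\mu$ is $\KK\times J(n)_\mu$. Hence $\iota_{n+1}\circ\sigma=\iota_n$. Finally, $\iota_n$ is $\KK$-invariant, and two jets with isomorphic algebras lie in one orbit after they are suspended to the same $n$.
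\end{proof}

\begin{definition}
Let $\iota_\CC$ be the resulting constructible function on algebras. The {\em intersection cohomology Thom series} of $\CC$ is $\TI(\CC)=T(\iota_\CC)$.
\end{definition}

By (\ref{i:lead}), both $T(\CC)$ and $\TI(\CC)$ start with the Thom polynomial. If $Q$ has only finitely many degenerations $Q'\not\cong Q$ of the same dimension, then
\[
\TI(Q)=T(Q)+\sum_{Q'}\iota_Q(Q')\,T(Q').
\]

\begin{example}
Let $A_k=\C[x]/(x^{k+1})$. For $\mu\leq3$ the variety $J_\mu$ is a single orbit, so $\TI(A_k)=T(A_k)$ for $k\leq2$.

For $\mu=4$ there are two algebras, $A_3$ and $I_{2,2}=\C[x,y]/(x^2,y^2)$. The jets $(x^2+\ell_1,\,y^2+\ell_2)$, with $\ell_1,\ell_2$ linear, form a transversal slice to the orbit of $I_{2,2}$. Those of multiplicity 4 are $(x^2+uy,\,y^2)$ and $(x^2,\,y^2+vx)$. So the closure of the $A_3$ orbit meets the slice in two lines, and
\[
\TI(A_3)=T(A_3)+2\,T(I_{2,2}).
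\]
\end{example}

\section{The sign rule}

The following theorem contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:families}
Let $\CC$ be a family of codimension $\gamma$, and write
\[
\TI(\CC)=\sum a_\lambda\ts_\lambda=\sum b_\lambda\Sc_\lambda.
\]
Then $(-1)^{|\lambda|-\gamma}a_\lambda$ and $(-1)^{|\lambda|-\gamma}b_\lambda$ are non-negative integers for all $\lambda$.
\end{theorem}

\begin{proof}
Fix $\lambda$. Choose $n$ and $N$ so large that $\eta_n(\CC)$ is non-empty and $\lambda$ fits in the Grassmannian of Section \ref{sec:Gr}. Put $d=\dim\Gr$.

The set $\bar Z=\pi(Z_n)$ is closed in $\Gr_\mu$, so it is affine by Corollary \ref{cor:Gr}. It has pure dimension $d-\gamma$. Let $P=IC_{\bar Z}$. Since $Z_n\to\bar Z$ is smooth, the function induced by $\iota_n$ on $\Gr$ is $(-1)^{d-\gamma}\chi_P$. By (\ref{eq:TV}) and Lemma \ref{lem:coeff},
\[
a_\lambda=(-1)^{d-\gamma}\,\chi(g\Omega^\lambda,\chi_P)
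\]
for generic $g$. The cell $\Omega^\lambda$ is an affine space of codimension $d-|\lambda|$. Therefore Theorem \ref{thm:SSW} gives
\[
(-1)^{|\lambda|-\gamma}a_\lambda=(-1)^{d-|\lambda|}\,\chi(g\Omega^\lambda,\chi_P)\geq0.
\]
By Theorem \ref{thm:AMSS}, every term $a_\lambda\ts_\lambda$ now contributes to $b_\nu$ with the sign $(-1)^{|\lambda|-\gamma}(-1)^{|\nu|-|\lambda|}=(-1)^{|\nu|-\gamma}$. This proves the second claim.
\end{proof}

\begin{remark}
The proof shows that there is no cancellation in the second step. In particular the Thom polynomial $\sum_{|\lambda|=\gamma}a_\lambda\Sc_\lambda$ gives lower bounds in all higher degrees: $|b_\nu|$ is at least the absolute value of the coefficient of $\Sc_\nu$ in $\sum_{|\lambda|=\gamma}a_\lambda\ts_\lambda$.
\end{remark}

\begin{remark}\label{rem:l}
For germs $(\C^n,0)\to(\C^{n+l},0)$ with $l>0$, the jets of multiplicity 1 are the immersions. They form one orbit, which is not affine. By \cite[Theorem 9.1]{FR} its series is $\sum_{\lambda_1\leq l}\ts_\lambda$. So neither Theorem \ref{thm:affine} nor Theorem \ref{thm:main} extends to any $l>0$.
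\end{remark}

Here is the consequence for maps. Let $F:X\to Y$ be a morphism of smooth projective varieties of dimension $n$. Assume that its jet section is transversal to a $\KK$-invariant Whitney stratification in which $Z_n$ is a union of strata. Let $Z(F)\subset X$ be the set of points at which the jet of $F$ lies in $Z_n$, and let $I\chi(Z(F))$ be the Euler characteristic of its intersection cohomology.

\begin{corollary}
If $T^*X$ and $F^*TY$ are globally generated, then
\[
(-1)^{n-\gamma}\,I\chi(Z(F))\geq0.
\]
\end{corollary}

\begin{proof}
By transversality the local intersection cohomology of $Z(F)$ is that of $Z_n$. The degeneracy locus interpretation of SSM series \cite{O2} then gives
\[
I\chi(Z(F))=\int_Xc(TX)\,\TI(\CC)=\sum_\nu(-1)^{n-|\nu|}\,b_\nu\int_Xc_{n-|\nu|}(T^*X)\,\Sc_\nu,
\]
where the series are evaluated at $c(F^*TY)/c(TX)$. After this substitution $\Sc_\nu$ is a non-negative combination of products of Schur classes of $F^*TY$ and $T^*X$. So each integrand is a non-negative combination of products of pullbacks of Schubert classes, and its integral is non-negative by Kleiman's transversality theorem. Now apply Theorem \ref{thm:families}.
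\end{proof}

\section{The ordinary SSM series}

\subsection{Orbits inside a corank stratum}

Let $\Sigma^r\subset J$ be the set of jets whose differential has an $r$-dimensional kernel. For a local algebra $Q$, let $L(Q)$ be the image of $\Aut(Q)$ in $GL(\mm_Q/\mm_Q^2)$.

We use three standard facts on homogeneous spaces of linear algebraic groups. An equivariant map between homogeneous spaces is an affine morphism if its fiber is affine. Orbits of unipotent groups are affine. The quotient of a reductive group by a reductive subgroup is affine. Reductive groups are not assumed to be connected.

\begin{lemma}\label{lem:orbit}
Let $Q$ have corank $r$, and let $n\geq r$. If $L(Q)$ is reductive, then the inclusion $\eta_n(Q)\to\Sigma^r$ is an affine morphism.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of ideals $I\subset\OO/\mm^{N+1}$ with quotient isomorphic to $Q$. It is an orbit of the group $\mathcal R=\Aut(\OO/\mm^{N+1})$ in a Grassmannian. The map $f\mapsto\ker df$ is a composition of equivariant maps of homogeneous spaces
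\[
\eta_n(Q)\longrightarrow\mathcal H\longrightarrow\Gr_r(\C^n).
\]

The fiber of the first map over $I$ consists of the $n$-tuples in $I$ which give a basis of the $n$-dimensional space $I/\mm I$. It is the complement of a hypersurface in $I^{\oplus n}$, hence affine.

The fiber of the second map over $K$ is $G/H$. Here $G\subset\mathcal R$ is the stabilizer of $K$, and $H$ is the stabilizer of an ideal $I=(I_0,x_{r+1},\ldots,x_n)$, where $I_0$ is generated by elements of order at least 2 in $x_1,\ldots,x_r$. The quotient of $G$ by its unipotent radical is $\bar G=GL(K)\times GL(\C^n/K)$, and $K^*=\mm_Q/\mm_Q^2$.

We claim that the image of $H$ in $\bar G$ is $\bar H=L(Q)\times GL(\C^n/K)$. Indeed, an element of $H$ induces an automorphism of $Q$, so the image is contained in $\bar H$. Conversely, every automorphism of $Q$ lifts to a change of the variables $x_1,\ldots,x_r$ that preserves $I_0$, and every linear change of the remaining variables preserves $I$.

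Thus $\bar G/\bar H$ is affine. The fibers of $G/H\to\bar G/\bar H$ are orbits of the unipotent radical, so $G/H$ is affine too.

We have shown that $\eta_n(Q)\to\Gr_r(\C^n)$ is affine. It factors through the separated morphism $\Sigma^r\to\Gr_r(\C^n)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:orbits}
Let $Q$ have corank $r$ and codimension $\gamma$, and assume that $L(Q)$ is reductive. Write $T(Q)=\sum a_\lambda\ts_\lambda$.
\begin{enumerate}
\item We have $(-1)^{|\lambda|-\gamma}a_\lambda\geq0$ for all $\lambda$ with $\lambda_{r+1}\leq r$.
\item Suppose that $Q$ does not degenerate to an algebra of the same dimension and larger corank, that is, $Z_n\subset\Sigma^r$ for all $n$. Then the inequality holds for all $\lambda$. This is the case if $\dim Q<2^{r+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem \ref{thm:families}. All points of $Z_n$ have corank at least $r$, so we have open inclusions
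\[
\bar\eta=\pi(\eta_n(Q))\ \overset{j}{\hookrightarrow}\ \bar Z^\circ=\pi(Z_n\cap\Sigma^r)\ \hookrightarrow\ \bar Z.
\]
By Lemma \ref{lem:orbit} and descent along $\pi$, the map $j$ is affine. Hence $j_!\C_{\bar\eta}[d-\gamma]$ is perverse on $\bar Z^\circ$ \cite[Corollaire 4.1.3]{BBD}. Let $P$ be its intermediate extension to the affine variety $\bar Z$.

The function $(-1)^{d-\gamma}\chi_P$ agrees with the indicator function of $\bar\eta$ outside $\bar Z\setminus\bar Z^\circ$. So, whenever $g\Omega^\lambda$ is disjoint from $\bar Z\setminus\bar Z^\circ$, Lemma \ref{lem:coeff} gives
\[
a_\lambda=(-1)^{d-\gamma}\,\chi(g\Omega^\lambda,\chi_P),
\]
and Theorem \ref{thm:SSW} gives the required sign.

The set $\bar Z\setminus\bar Z^\circ$ lies in the locus of $\Gr$ where the map from the $n$-dimensional space $(\mm/\mm^2)^*\subset M^*$ to $\VV$ has a kernel of dimension at least $r+1$. This locus is the Schubert variety of the $(r+1)\times(r+1)$ square. A generic translate of $\Omega^\lambda$ meets it only if $\lambda$ contains that square. This proves (1).

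Under the hypothesis of (2) the set $\bar Z\setminus\bar Z^\circ$ is empty. For the last sentence, recall that the multiplicity of a finite germ is at least the product of the orders of its components, with equality exactly when their initial forms have no common zero other than the origin \cite[Section 12.4]{Fu}. In particular a germ of corank at least $r+1$ has multiplicity at least $2^{r+1}$.
\end{proof}

\subsection{Generic singularities of corank $r$}

The reductivity hypothesis can be checked for a large class of algebras. We use the theorem of Schulze \cite{Sz}, see also \cite{Pe}, that the identity component of the automorphism group of a finite dimensional local complete intersection is solvable.

\begin{lemma}\label{lem:torus}
Let $k\geq2$ and $Q=\C[[x_1,\ldots,x_r]]/(f_1,\ldots,f_r)$, where all $f_i$ have order at least $k$ and $\dim Q=k^r$. Then the identity component of $L(Q)$ is a torus.
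\end{lemma}

\begin{proof}
By the equality case just recalled, the degree $k$ parts of the $f_i$ have non-zero resultant. Their span $R$ is the degree $k$ part of the initial ideal, so it is preserved by $L(Q)$. It is enough to show that no non-zero nilpotent $u\in\mathfrak{gl}_r$ preserves $R$.

Suppose that $u$ does. Then it kills a generator $\omega$ of $\Lambda^rR$. Extend $u$ to an $\mathfrak{sl}_2$-triple, and let $h(t)\in SL_r(\C)$ be the corresponding one-parameter subgroup. As $u\omega=0$, the vector $\omega$ is a sum of highest weight vectors. So $\omega_0=\lim_{t\to0}h(t)\omega$ exists and is invariant under $SL_2(\C)$.

The resultant is an $SL_r(\C)$-invariant homogeneous function of positive degree on the affine cone over the Grassmannian of $r$-dimensional spaces of forms. It is non-zero at $\omega$, hence also at $\omega_0$. Thus $\omega_0$ represents an $SL_2(\C)$-invariant space $R_0$ spanned by a regular sequence. Then $SL_2(\C)$ acts on the local complete intersection $\C[x_1,\ldots,x_r]/(R_0)$, and the action is non-trivial because $k\geq2$. This contradicts Schulze's theorem.
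\end{proof}

In particular, part (1) of Theorem \ref{thm:orbits} applies to every complete intersection of forms of equal degree $k\geq2$, and to all its perturbations by terms of higher order.

\begin{proof}[Proof of Theorem \ref{thm:ssm}]
For a single algebra, apply Lemma \ref{lem:torus} with $k=2$, and then Theorem \ref{thm:orbits}(2). The statement on Schur functions follows from Theorem \ref{thm:AMSS}, as before.

Now let $\CC$ be the set of all algebras of corank $r$ and dimension $\mu=2^r$. Then $\eta_n(\CC)=\Sigma^r\cap J_\mu$. This set is open in $\Sigma^r$, because $2^r$ is the smallest multiplicity on $\Sigma^r$. So it is smooth of codimension $r^2$ when it is non-empty. It is closed in $J_\mu$, because $J_\mu$ has no points of larger corank. Hence $Z_n=\eta_n(\CC)$ is smooth, $T(\CC)=\TI(\CC)$, and Theorem \ref{thm:families} applies.
\end{proof}

\end{document}
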